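\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}

\title{The optimal release rate in the rolling carpet strategy\\ and convergence to the forced wave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a reaction-diffusion model for mosquitoes in which sterile males are released in an annulus expanding at speed $c$. Almeida, L\'eculier, Nguyen and Vauchelet proved that the population dies out behind the annulus when the release rate and the width are large and the initial data are well prepared. We find the exact range of parameters for which a wide annulus succeeds, in every dimension $N\ge2$. The optimal release rate is strictly below the elimination threshold of the homogeneous model for slow carpets, and equal to it from a finite critical speed on. In the whole range, we prove that the solution converges uniformly to a forced traveling wave. For large release rates, neither a wide annulus nor any preparation of the initial data is needed.
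\end{abstract}
\textbf{Keywords:} Sterile insect technique, reaction-diffusion system, forced waves, sharp threshold.\\
\textbf{AMS Subject Classification:} 35K57, 92D25, 35C07, 35B40.

\section{Introduction}

The sterile insect technique reduces a mosquito population by releasing males whose matings give no offspring. A large territory cannot be treated all at once, so the \emph{rolling carpet} strategy treats a band and moves it forward. Since the production of sterile males is limited, one would like to know which release rate is needed to advance at a given speed.

We address this question for the model of \cite{ALNV}, a spatial version of the one in \cite{STR}:
\begin{equation}\label{syst}
\begin{aligned}
&\partial_t E = bF(1-E/K)-(\mu_E+\nu_E)E,\\
&\partial_t M-\Delta M=(1-\rho)\nu_E E-\mu_M M,\\
&\partial_t F-\Delta F=\rho\nu_E E\,\frac{M}{M+\gamma_sM_s}\,\Gamma(M+\gamma_sM_s)-\mu_FF,\\
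&\partial_t M_s-\Delta M_s=\Lambda-\mu_sM_s,
\end{aligned}
\end{equation}
for $t>0$ and $x\in\RR^N$, $N\ge2$. The unknowns are the densities of the aquatic phase $E$, of wild males $M$, of fertilized females $F$ and of sterile males $M_s$. All constants are positive and $\rho<1$. Either $\Gamma\equiv1$ (\emph{monostable case}) or $\Gamma(y)=1-e^{-\gamma y}$ (\emph{bistable case}). The release function is
\begin{equation}\label{release}
\Lambda(x,t)=\bar\Lambda\,H(|x|-ct),\qquad H(z)=\mathbf 1_{[R_1,R_2]}(z)+e^{\eta(z-R_1)}\mathbf 1_{(-\infty,R_1)}(z),
\end{equation}
with $c,\bar\Lambda,R_2>0$, $R_1<R_2$ and $\eta\in(0,+\infty]$. The value $\eta=+\infty$ means that the second term of $H$ is absent.

Lewis and van den Driessche \cite{LEW} observed, on a simpler model, that a uniform density of sterile insects can reverse an invasion front even when it is too low to eliminate a homogeneous population. Fronts with a constant density of sterile males were constructed for a system close to \eqref{syst} in \cite{ANG}, following \cite{FAN}. For moving releases on the line and a scalar bistable equation for the wild population, it is shown in \cite{ALV} that each speed and each width have a threshold rate for the existence of a forced wave. The exponential tail in \eqref{release} was introduced in \cite{LEC} to treat the monostable system on the line. That paper also constructs forced waves for a prescribed exponential density of sterile males.

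The closest result is \cite[Theorem 1]{ALNV}. It concerns $N=2$, with $\eta$ small in the monostable case, and with $\eta=+\infty$ and $\gamma$ above a certain value $\gamma_0$ in the bistable case. Initially, a large disc is almost free of wild mosquitoes and is filled with sterile males. If $\bar\Lambda$ and $R_2-R_1$ are large enough, then $U=(E,M,F)$ satisfies
\begin{equation}\label{old}
\lim_{t\to\infty}\sup_{|x|<\underline ct}\|U(x,t)\|=0\quad\text{for all }\underline c\in(0,c),
\end{equation}
and $\inf_{|x|>\bar ct}\|U(x,t)-U^*\|\to0$ for $\bar c>c$, where $U^*$ is the wild equilibrium.

We improve this theorem in three ways. First, we replace ``$\bar\Lambda$ large and $\eta$ small'' by a necessary and sufficient condition, critical cases included. Second, we prove uniform convergence to a traveling profile, whereas \eqref{old} locates the transition only up to $o(t)$. Third, we remove the assumptions on the width and on the initial clearing when $\bar\Lambda$ is large, and we find the optimal rate for starting from a fully infested territory.

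The results are stated in Section \ref{sec:main}. Section \ref{sec:const} studies the optimal rate through the model with a constant density of sterile males. Section \ref{sec:sub} contains the lower bounds and proves that our conditions are necessary. A super-solution is built in Section \ref{sec:super}, and the convergence is proved in Section \ref{sec:final}. The steady states are discussed in the Appendix.

\section{Main results}\label{sec:main}

Set $a=\mu_E+\nu_E$, $S=\gamma_sM_s$ and $\DD=\mathrm{diag}(0,1,1)$. The first three equations of \eqref{syst} read
\begin{equation}\label{eqU}
\partial_tU-\DD\Delta U=f(U,S):=\begin{pmatrix}bF(1-E/K)-aE\\(1-\rho)\nu_EE-\mu_MM\\ \rho\nu_EE\,P(M,S)-\mu_FF\end{pmatrix},
\end{equation}
where $P(M,S)=Mg(M+S)$, $g(y)=\Gamma(y)/y$ and $P(0,0)=\Gamma(0)$. Inequalities between vectors are componentwise, $\ll$ means strict inequality in every component, and $\|\cdot\|$ is the maximum norm. The components of a vector $V$ are $V_E,V_M,V_F$. The letters $C$ and $\kappa$ denote positive constants that may change from line to line.

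We always assume that $\cN:=b\rho\nu_E/(a\mu_F)>1$ and, in the bistable case, that $f(\cdot,0)$ has two positive zeros (the condition $\gamma>\gamma_c$ of \cite{ALNV}). The largest zero of $f(\cdot,0)$ is $U^*=(E^*,M^*,F^*)$.

\subsection{Presentation of the results: constant density of sterile males}

Let $M_K=(1-\rho)\nu_EK/\mu_M$ and, for $0\le m<1$ and $s\ge0$,
\[
\cU(m)=\Big(Km,\ M_Km,\ \frac{aKm}{b(1-m)}\Big),\qquad \cR(m,s)=\cN(1-m)P(M_Km,s).
\]
All nonnegative zeros of $f(\cdot,s)$ lie on the curve $\cU$, and
\begin{equation}\label{curve}
f(\cU(m),s)=\big(0,\ 0,\ \mu_F\,\cU_F(m)(\cR(m,s)-1)\big).
\end{equation}
The next lemma is essentially known \cite{STR}. A short proof is given in the Appendix.

\begin{lemma}\label{lem:stat}
There is a unique $s^*>0$ such that $\max_m\cR(m,s^*)=1$. The maximum is attained at a single point $m^\sharp$. For $s>s^*$ we have $\cR(\cdot,s)<1$. For $0<s<s^*$, and for $s=0$ in the bistable case, $\cR(\cdot,s)-1$ has exactly two zeros $m^-(s)<m^\sharp<m^+(s)$. They are simple, and the function is positive between them. Finally, writing $U^*=\cU(m^*)$, the function $\cR(\cdot,0)-1$ is positive on $[m^\sharp,m^*)$ and negative on $(m^*,1)$.
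\end{lemma}

We write $U^\sharp=(E^\sharp,M^\sharp,F^\sharp)=\cU(m^\sharp)$ and $U^\pm(s)=\cU(m^\pm(s))$, with third component $F^\pm(s)$. The elimination threshold of the spatially homogeneous model is
\[
\Lambda^*=\frac{\mu_s}{\gamma_s}s^*,\qquad\text{and}\quad s^*=M_K\frac{(\cN-1)^2}{4\cN}\ \text{ in the monostable case.}
\]

\begin{definition}
Let $c>0$. A \emph{barrier at level $s>0$} is a smooth function $\Phi:\RR\to(0,K]\times(0,\infty)^2$, constant near $-\infty$ and near $+\infty$, such that
\[
\DD\Phi''+c\Phi'+f(\Phi,s)\ll0\ \text{ on }\RR,\qquad \Phi_E(-\infty)<E^\sharp<\Phi_E(+\infty).
\]
We set $s_c=\inf\{s>0:\text{ there is a barrier at level }s\}$ and $\Lambda_c=\mu_ss_c/\gamma_s$.
\end{definition}

This definition is in the spirit of the min-max formulas for wave speeds \cite{VOL}. A barrier at level $s$ is a barrier at all higher levels. Since the inequality is strict, it also remains one after a small change of $s$ and $c$.

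\begin{proposition}\label{prop:rate}
\begin{itemize}
\item[(i)] The map $c\mapsto\Lambda_c$ is nondecreasing. There is $c^*\in(0,2\sqrt{\mu_F}\,]$ such that $\Lambda_c<\Lambda^*$ for $c<c^*$ and $\Lambda_c=\Lambda^*$ for $c\ge c^*$.
\item[(ii)] Let $0<s<s^*$. The problem
\begin{equation}\label{front}
\DD V''+cV'+f(V,s)=0,\qquad V(-\infty)=0,\quad V(+\infty)=U^+(s)
\end{equation}
has a nondecreasing solution if and only if $s=s_c$.
\item[(iii)] In the monostable case, $\Lambda_c\ge\Lambda^*\min\{1,c^2/(4\mu_F)\}$. In the bistable case with $\gamma>\gamma_0$, where $\gamma_0$ is defined in \cite[Proposition 1]{ALNV}, we have $\Lambda_c>0$ for all $c>0$.
\end{itemize}
\end{proposition}

Thus, when $0<\Lambda_c<\Lambda^*$, it is the uniform release rate under which the mosquito front retreats at speed exactly $c$.

\subsection{Presentation of the results: the rolling carpet}

Fix any $B>\nu_EK/\min(\mu_M,\mu_F)$ and let $\widehat U=(K,B,B)$. Then $f(\widehat U,S)\ll0$ for all $S\ge0$, and $U^*\ll\widehat U$. The initial data need not be radial. We assume that
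\begin{equation}\label{H0}
0\le U^0\le\widehat U,\qquad \liminf_{|x|\to\infty}U^0(x)\ge U^*,\qquad M_s^0\ge0\text{ is bounded with compact support}.
\end{equation}
Solutions are nonnegative, bounded, and understood in the sense of Duhamel's formula. They satisfy $U\le\widehat U$. We call the data \emph{prepared} if, in addition,
\begin{equation}\label{H1}
\|U^0(x)\|\le u_0\quad\text{for }|x|\le R_0,
\end{equation}
with $u_0$ small and $R_0$ large. These assumptions are weaker than those of \cite{ALNV}. In particular, $M_s^0=0$ is allowed.

Behind the carpet, the natural spatial decay rates of the four unknowns are
\[
\lambda_E=\frac ac,\qquad \lambda_i=\frac{-c+\sqrt{c^2+4\mu_i}}2\quad(i=M,F,s).
\]
In the bistable case, every $\eta\in(0,+\infty]$ is called \emph{admissible}. In the monostable case, $\eta$ is called admissible if
\begin{equation}\label{adm}
\eta<\min(\lambda_E,\lambda_M,\lambda_F)\qquad\text{or}\qquad\big(\lambda_s\le\lambda_M\ \text{ and }\ \lambda_s<\min(\lambda_E,\lambda_F)\big).
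\end{equation}
The Green function of $-\partial_{zz}-c\partial_z+\mu_i$ on $\RR$ and the planar profile of the sterile males are
\[
G_i(z)=\frac{\min\{e^{\lambda_iz},e^{-(\lambda_i+c)z}\}}{2\lambda_i+c},\qquad \cS=\gamma_s\bar\Lambda\,G_s*H.
\]
Note that $\int G_i=1/\mu_i$. A \emph{forced wave} is a solution of
\[
\DD W''+cW'+f(W,\cS)=0\ \text{ on }\RR,\qquad W(-\infty)=0,\quad W(+\infty)=U^*.
\]

\begin{theorem}\label{thm:main}
Let $N\ge2$ and let $c>0$ be such that $\Lambda_c>0$.
\begin{itemize}
\item[(a)] If $\bar\Lambda\le\Lambda_c$, or if $\eta$ is not admissible, then \eqref{old} fails for all $R_1<R_2$ and all data satisfying \eqref{H0}. It also fails for every release function $\Lambda\ge0$, of any shape, with $\sup\Lambda<\Lambda_c$.
\item[(b)] Let $\bar\eta$ be admissible. For every $\Lambda_0>\Lambda_c$ there is $L_0>0$, and for every $L_0>0$ there is $\Lambda_0>0$, with the following property. If $\bar\Lambda\ge\Lambda_0$, $R_2-R_1\ge L_0$ and $\eta\le\bar\eta$, then there are $u_0,R_0,C,\lambda'>0$ and a forced wave $W$ such that, for all data satisfying \eqref{H0} and \eqref{H1},
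\begin{gather}
\|U(x,t)\|\le Ce^{\lambda'(|x|-ct)}\quad\text{for all }x\in\RR^N,\ t\ge0,\label{decay}\\
\lim_{t\to\infty}\ \sup_{x\in\RR^N}\|U(x,t)-W(|x|-ct)\|=0.\label{conv}
\end{gather}
\end{itemize}
\end{theorem}

By Proposition \ref{prop:rate}, the condition $\Lambda_c>0$ holds under the assumptions of \cite{ALNV}. It also holds for every $\gamma>\gamma_c$ when $c\ge c^*$. Estimate \eqref{decay} implies \eqref{old}, and \eqref{conv} gives the second conclusion of \cite{ALNV} with a supremum in place of the infimum. The next result removes \eqref{H1}.

\begin{theorem}\label{thm:any}
Let $N\ge2$, $\Lambda_c>0$, and let $\eta$ be admissible. In each of the following cases there are $C,\lambda'>0$ and a forced wave $W$ such that \eqref{decay} and \eqref{conv} hold for all data satisfying \eqref{H0}:
\begin{itemize}
\item[(a)] $R_1<R_2$ are arbitrary and $\bar\Lambda$ is large enough;
\item[(b)] $\bar\Lambda>\Lambda^*$ is arbitrary, and $R_2$ and $-R_1$ are large enough.
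\end{itemize}
The bound $\Lambda^*$ is optimal: if $0\le\Lambda\le\Lambda^*$, $U^0\equiv U^*$ and $M_s^0\equiv0$, then $U\ge U^\sharp$ everywhere.
\end{theorem}

In case (b), the release zone starts as a ball and later becomes an annulus. Hence, for $c<c^*$, keeping the carpet rolling requires a strictly lower rate than starting it. The eradication estimate does not depend on radial symmetry or on a constant carrying capacity.

\begin{corollary}\label{cor}
Let $\bar\Lambda>\Lambda_c$ and, in the monostable case, let $\eta<\min(\lambda_E,\lambda_M,\lambda_F)$. If $R_2-R_1$ is large enough, there are $u_0,R_0,C,\lambda>0$ with the following property. Let $d$ be the distance to any nonempty closed subset of $\RR^N$, let $\Lambda=\bar\Lambda H(d(x)-ct)$, and replace $K$ in \eqref{syst} by a function $K(x)\le K$ with positive infimum. If $0\le U^0\le(K(x),B,B)$, $\|U^0\|\le u_0$ on $\{d\le R_0\}$, and $M_s^0\ge0$ is bounded, then $\|U(x,t)\|\le Ce^{\lambda(d(x)-ct)}$.
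\end{corollary}

For a \emph{fixed} width, the infimum of the successful rates is finite by Theorem \ref{thm:main}, and it tends to $\Lambda_c$ as the width grows. We do not compute it, and we do not claim \eqref{conv} for rates just above it.

\subsection{Idea of the proof}

Since $0<-g'(y)\le g(y)/y$, we have, for $M+S>0$,
\begin{equation}\label{Pprop}
0\le P\le1,\qquad 0\le\partial_MP\le g(M+S),\qquad 0\le-S\,\partial_SP\le1,\qquad \partial_SP<0\ \text{ if }M>0.
\end{equation}
So \eqref{eqU} is cooperative on $[0,K]\times\RR_+^2$, and $f$ is nonincreasing in $S$. Sub- and super-solutions are bounded, take values in this set, and are understood in the sense of distributions (for each $x$ in the first equation). The componentwise minimum of two super-solutions is a super-solution. In the monostable case $f$ is not Lipschitz near $M=S=0$, so we state the comparison principle that we need.

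\begin{lemma}\label{lem:comp}
Let $U$ be a sub-solution and $V$ a super-solution of \eqref{eqU} in $Q$, with the same $S$. Assume that we are in the bistable case, or that $\inf S>0$, or that $V_E\le CV_M$.
\begin{itemize}
\item[(i)] If $Q=\RR^N\times(t_0,\infty)$ or $Q=\{t>t_0,\ |x|<ct+R\}$, and $U\le V$ on the parabolic boundary of $Q$, then $U\le V$ in $Q$.
\item[(ii)] If $Q=\{|x|<r\}\times(t_0,t_1]$ and $U\le V$ at $t=t_0$, then $\|(U-V)_+\|\le C'e^{C'(t-t_0)+|x|-r}$ in $Q$, with $C'$ independent of $r$.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{Pprop},
\[
U_EP(U_M,S)-V_EP(V_M,S)\le(U_E-V_E)_++V_E\,g(V_M+S)(U_M-V_M)_+,
\]
and the last coefficient is bounded. By Kato's inequality, $w=(U-V)_+$ satisfies $\partial_tw_i-\DD_{ii}\Delta w_i\le C\sum_jw_j$. The maximum principle and Gronwall's lemma give (i). For (ii), compare $w$ with the super-solution $C'\exp\big(C'(t-t_0)+\sqrt{1+|x|^2}-r\big)(1,1,1)$ of this linear system.
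\end{proof}

We first show, by Weinberger's recursion \cite{WEI}, that every level $s<s_c$ carries a sub-solution slower than $c$. This gives the necessity of $\bar\Lambda>\Lambda_c$. Above $s_c$, we glue a barrier to an exponential tail on which matings with wild males are rare, as in \cite{LEC,ALNV}. For the convergence, we take half-relaxed limits \cite{BP} in the moving frame and show that they coincide. The usual sliding method \cite{BN} does not apply, because $\cS$ is not monotone. However, $\cS$ increases only where the population is very small. We use this to show that the error made by sliding a distance $h$ stays bounded by a small multiple of $h$.

\section{Analysis of the model with a constant density of sterile males}\label{sec:const}

\subsection{A scalar formulation}

For bounded measurable functions $u,S\ge0$ on $\RR$, let
\begin{gather*}
\cE[u](z)=aK\int_0^\infty e^{-a\tau}\Big(1-\exp\Big(-\frac bK\int_0^\tau u(z+c\tau')\,d\tau'\Big)\Big)d\tau,\\
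\cM[u]=(1-\rho)\nu_E\,G_M*\cE[u],\qquad \cT[u;S]=\rho\nu_E\,G_F*\big(\cE[u]\,P(\cM[u],S)\big).
\end{gather*}
The function $\cE[u]$ is the bounded solution of $cE'+bu(1-E/K)-aE=0$. Hence the bounded nonnegative solutions of $\DD W''+cW'+f(W,S)=0$ are the triples $(\cE[u],\cM[u],u)$ with $u=\cT[u;S]$.

These operators commute with translations and are nondecreasing in $u$, and $\cT$ is nonincreasing in $S$. For constant $S$ they therefore preserve nondecreasing functions. On constants,
\begin{equation}\label{Tconst}
\cT[u;s]=u\,\cR(m,s)\qquad\text{if }u=\cU_F(m).
\end{equation}
Since $e^{-\lambda_Ez}\cE[u](z)$ is nonincreasing and $G_M>0$,
\begin{equation}\label{harnack}
\cE[u](z-h)\ge e^{-\lambda_E}\cE[u](z)\quad(0\le h\le1),\qquad \cE[u]\le C\cM[u].
\end{equation}

Assume that $S>0$ or that we are in the bistable case. The derivative of $\cT[\cdot\,;S]$ at $w$ is a positive linear operator. Its value on the constant $1$ is
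\[
J[w;S]=\rho\nu_E\,G_F*\Big(\dot E\,P(\cM[w],S)+\cE[w]\,\partial_MP(\cM[w],S)\,(1-\rho)\nu_E\,G_M*\dot E\Big),
\]
where $\dot E=\partial_\delta\cE[w+\delta]|_{\delta=0}\in[0,b/a]$. Thus, for $v\le u$, and using \eqref{Pprop} and \eqref{harnack},
\begin{equation}\label{J}
\cT[u;S]-\cT[v;S]\le\|u-v\|_\infty\sup_{v\le w\le u}J[w;S],\qquad J[w;S]\le C_J\,G_F*P(\cM[w],S),
\end{equation}
where $C_J$ depends only on $c$ and on the coefficients of \eqref{syst}. By dominated convergence, \eqref{Tconst} and Lemma \ref{lem:stat}, if $w_n$ is bounded and $(w_n,S_n)$ converges pointwise to constants $(u,s)$, then
\begin{equation}\label{Jlim}
\lim_{n}J[w_n;S_n](0)<1\quad\text{for }(u,s)=(0,s),\ (F^+(s),s)\text{ or }(F^*,0).
\end{equation}
In the first two pairs, $s>0$ is required in the monostable case. The limit is the derivative of \eqref{Tconst} with respect to $u$, so it depends only on $(u,s)$.

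We also need a perturbation of these operators. For $\beta\in\RR$ small and $s>0$, let $(E,M,F)$ be the bounded solution of the triangular system
\begin{equation}\label{pert}
\begin{aligned}
&cE'+bu(1-E/K)-aE+\beta=0,\\
&M''+cM'+(1-\rho)\nu_EE_+-\mu_MM+\beta=0,\\
&F''+cF'+\rho\nu_EE_+P(M_+,s)-\mu_FF+\beta=0.
\end{aligned}
\end{equation}
Here $K-E=(1-\frac\beta{aK})(K-\cE[u])$. So this triple has the same monotonicity properties as $(\cE[u],\cM[u],\cT[u;s])$, and differs from it by $O(|\beta|)$ uniformly.

\subsection{Barriers and sub-solutions}

\begin{lemma}\label{lem:bar}
Assume that $s>s^*$ or that there is a barrier at level $s$.
\begin{itemize}
\item[(i)] For every $\eps>0$ there is a nondecreasing barrier at level $s$ with $\|\Phi(-\infty)\|<\eps$ and $\Phi(+\infty)=\widehat U$.
\item[(ii)] If $\Psi\le\widehat U$ is Lipschitz, nondecreasing, zero near $-\infty$, and $\DD\Psi''+c\Psi'+f(\Psi,s)\ge0$, then $\Psi\equiv0$.
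\end{itemize}
\end{lemma}
\begin{proof}
(i) The set $\mathcal O=\{f(\cdot,s)\ll0\}$ is relatively open in $(0,K]\times(0,\infty)^2$. Its section at $E=Km$ is
\[
\{M>M_Km,\quad \rho\nu_EKm\,P(M,s)/\mu_F<F<\cU_F(m)\},
\]
where $\cU_F(1)=+\infty$ and $\cR(1,s)=0$. This section is connected, and it is nonempty exactly when $\cR(m,s)<1$. Hence the part of $\mathcal O$ lying over an interval of $\{\cR(\cdot,s)<1\}$ is path connected. Moreover, $\mathcal O$ contains $\widehat U$ and a point $V$ with $\|V\|<\min(\eps,E^\sharp)$.

If $s>s^*$, we join $V$ to $\widehat U$ inside $\mathcal O$. Otherwise, by Lemma \ref{lem:stat}, we can join $V$ to the left end of the given barrier, and its right end to $\widehat U$. If these paths are run through smoothly and slowly enough, we get a barrier $\Phi_1$ going from $V$ to $\widehat U$.

The componentwise infimum $\inf_{h\ge0}\Phi_1(\cdot+h)$ is Lipschitz, positive and nondecreasing, and it equals $\widehat U$ near $+\infty$. Since $f$ is cooperative, it satisfies the differential inequality in the sense of distributions, with the same uniform margin. A mollification gives $\Phi$.

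(ii) The barrier from (i) is also a barrier for some speed $c_1>c$. For $A$ large, Lemma \ref{lem:comp} gives $\Psi(x_1-ct-A)\le\Phi(x_1-c_1t)$ for all $t\ge0$. Letting $t\to\infty$ with $x_1-ct$ fixed, we get $\Psi\le\Phi(-\infty)$. Since $\eps$ is arbitrary, $\Psi\equiv0$.
\end{proof}

In particular $s_c\le s^*$. The next lemma shows that there is no gap between barriers and sub-solutions.

\begin{lemma}\label{lem:dich}
Let $0<s<s^*$, or $s=0$ in the bistable case. Consider the following statements.
\begin{itemize}
\item[(A)] There is a continuous nondecreasing $u$ with $\cT[u;s]\le u$, $u(-\infty)=0$ and $u(+\infty)=F^+(s)$.
\item[(B)] There are $c'\in(0,c)$, $s'>s$ and a nondecreasing Lipschitz function $\Psi$, zero on $(-\infty,0]$, with
\[
\DD\Psi''+c'\Psi'+f(\Psi,s')\ge0,\qquad \Psi(+\infty)\ll U^*,\qquad \Psi_F(+\infty)>F^\sharp.
\]
\end{itemize}
Then (A) holds if and only if $s\ge s_c$, and (B) holds if and only if $s<s_c$. If $s=s_c>0$, every $u$ as in (A) satisfies $\cT[u;s]=u$.
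\end{lemma}
\begin{proof}
By Lemma \ref{lem:bar}(ii), (B) implies $s<s'\le s_c$.

\textbf{Step 1: (A) implies $s\ge s_c$.} Let $s'>s$. Then $\cT[u;s']<u$ everywhere. By \eqref{J} and \eqref{Jlim}, there are $\theta\in(0,1)$ and $A>0$ such that, for all small $\delta>0$,
\[
\cT[u+\delta;s']\le\cT[u+\delta;s]\le u+\theta\delta\qquad\text{on }\{|z|\ge A\}.
\]
On $[-A,A]$ we have $\cT[u+\delta;s']\le\cT[u;s']+C\delta\le u$ if $\delta$ is small.

Let $\Phi$ solve \eqref{pert} with $(u+\delta,s')$ in place of $(u,s)$ and with $\beta>0$ small. Then $\Phi_F\le u+\delta$, so every component of $\DD\Phi''+c\Phi'+f(\Phi,s')$ is at most $-\beta$. Moreover $\Phi$ is Lipschitz, nondecreasing and bounded away from $0$, and $\Phi_E(-\infty)<E^\sharp<\Phi_E(+\infty)$. After mollification, its derivatives tend to $0$ at $\pm\infty$, so a $C^2$-small change makes it constant near $\pm\infty$. This is a barrier at level $s'$. Hence $s_c\le s$.

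Suppose now that $s>0$ and $\cT[u;s]\ne u$. Since $G_F>0$, the function $\tilde u=\cT[u;s]$ satisfies (A) and $\cT[\tilde u;s]<\tilde u$ everywhere. The same construction then works with $s'=s$. It gives a barrier at level $s$, hence at slightly lower levels, and $s>s_c$. This proves the last assertion of the lemma.

\textbf{Step 2: (A) or (B) holds.} Let
\[
v_0=F^\sharp\mathbf 1_{[0,\infty)},\qquad v_{n+1}=\max\{v_0,\cT[v_n;s]\}.
\]
These functions are nondecreasing in $z$ and in $n$, and bounded by $F^+(s)$. Their limit satisfies $v=\max\{v_0,\cT[v;s]\}$. By \eqref{Tconst}, $v(+\infty)=F^+(s)$ and $v(-\infty)\in\{0,F^-(s),F^+(s)\}$. If $v(-\infty)=0$, then (A) holds with $u=\cT[v;s]$.

Suppose that $v(-\infty)=F^-(s)$. Then $V=(\cE[v],\cM[v],v)$ is a nondecreasing solution of $\DD V''+cV'+f(V,s)=0$ on $(-\infty,0)$. It tends to $U^-=U^-(s)$ at $-\infty$, and $V_E>U^-_E$. The matrix $D_Uf(U^-,s)$ is cooperative and irreducible. Let $\mathbf q\gg0$ be its left Perron vector. Differentiating \eqref{curve} at $m^-(s)$ gives $\mathbf q\cdot D_Uf(U^-,s)\,\cU'(m^-(s))>0$, so the Perron eigenvalue is positive. Hence $(\mathbf q\cdot\DD V)''\le-\mathbf q\cdot f(V,s)<0$ near $-\infty$. But a nondecreasing strictly concave function on a left half-line is unbounded. So this case does not occur.

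Suppose finally that $v\equiv F^+(s)$. Fix $n$ with $\cT[v_n;s](0)>F^\sharp$. Repeat the recursion with $\cT$ replaced by the map $\widetilde\cT:u\mapsto F$ of \eqref{pert}, with parameters $c'<c$, $s'>s$ and $\beta<0$, and call the iterates $\tilde v_j$. By dominated convergence, $\widetilde\cT[\tilde v_n](0)>F^\sharp$ if $(c',s',\beta)$ is close to $(c,s,0)$.

Let $(E,M,F)$ be the corresponding solution of \eqref{pert} with $u=\tilde v_n$. Since $F$ is nondecreasing and $F(0)>F^\sharp$, we have $F_+=\tilde v_{n+1}\ge\tilde v_n$. By Kato's inequality, $\Psi=(E_+,M_+,F_+)$ satisfies the differential inequality in (B). By induction $\tilde v_j(-\infty)=0$ and $\tilde v_j\le F^+(s)$. As $\beta<0$, the functions $E,M,F$ are negative near $-\infty$, and $\Psi(+\infty)\ll U^+(s)\le U^*$. A translate of $\Psi$ satisfies (B).
\end{proof}

\subsection{Proof of Proposition \ref{prop:rate}}

\emph{Point (ii).} For $s=s_c$, a solution is given by Lemma \ref{lem:dich}. Conversely, let $V$ be a nondecreasing solution of \eqref{front}. Then $V_F$ satisfies (A), so $s\ge s_c$. Suppose that $s>s_c$, and take $\Phi$ from Lemma \ref{lem:bar}(i) with $\eps$ small. We have $\Phi(\cdot+h)\ge V$ for large $h$, but not for very negative $h$. The limits at $\pm\infty$ are strictly ordered, so for the smallest such $h$ some component touches at a finite point. At that point, the same component of $\DD\Phi''+c\Phi'+f(\Phi,s)$ is nonnegative, a contradiction.

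\emph{Point (iii).} Let $r=\min\{1,c^2/(4\mu_F)\}$. Assume that $r=1$ or that we are in the monostable case, where $P$ is homogeneous of degree $0$. Since $P$ is nondecreasing in $M$ and $P/M$ is nonincreasing in $M$,
\[
P(\theta M^\sharp,rs^*)\ge\min(1,\theta/r)\,P(M^\sharp,s^*)\qquad(0\le\theta\le1).
\]
Hence $f_F(\theta U^\sharp,rs^*)\ge-\mu_FF^\sharp\theta(1-\theta/r)_+\ge-\mu_FF^\sharp r(1-\theta)$. The other two components of $f(\theta U^\sharp,rs^*)$ are nonnegative. The function $\theta(z)=(1-e^{-cz/2})_+$ satisfies $\theta''+c\theta'=\frac{c^2}4(1-\theta)$ for $z>0$. So $\Psi=\theta U^\sharp$ is a sub-solution at level $rs^*$, and Lemma \ref{lem:bar}(ii) gives $s_c\ge rs^*$. This proves the monostable bound. It also proves, in both cases, that $s_c=s^*$ when $c\ge2\sqrt{\mu_F}$.

In the bistable case with $\gamma>\gamma_0$, \cite[Propositions 2 and 3]{ALNV} provide a nonzero stationary sub-solution $\Psi_0(x_1)$ of \eqref{eqU} with $S=0$. It is nondecreasing, vanishes on a left half-line, and tends to a point of the curve $\cU$. The third component of this point maximizes over $[0,F^*]$ a function whose derivative at $F^*$ is $\rho\nu_EE^*\Gamma(M^*/2)-\mu_FF^*<0$. So $\Psi_0(+\infty)\ll U^*$.

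If $s_c=0$, then (A) holds for $s=0$. With $V=(\cE[u],\cM[u],\cT[u;0])$, the function $V(x_1-ct)$ is a super-solution, and it lies above a translate of $\Psi_0$ at $t=0$. Letting $t\to\infty$ gives $\Psi_0\equiv0$, a contradiction.

\emph{Point (i).} A nondecreasing barrier remains a barrier when $c$ decreases, so $s_c$ is nondecreasing in $c$. The set $\{c>0:s_c<s^*\}$ is open and contained in $(0,2\sqrt{\mu_F})$. It remains to show that it is not empty.

Take a smooth nondecreasing $m:\RR\to(0,1)$, constant near $\pm\infty$, with $m(0)=m^\sharp$ and $m'(0)>0$. We choose $m''(0)$ so negative that $m''<0$ and $(\cU_F\circ m)''<0$ on an interval $[-2r,2r]$. Take a smooth $q\ge0$ that vanishes on $[-r,r]$ and equals a large constant outside $[-2r,2r]$, so that $\sup(M_Km''-\mu_Mq)<0$. Set
\[
\Phi(z)=\cU(m(\eps z))+\big(\eps^3,\ \eps^2q(\eps z),\ 0\big).
\]
We estimate $\DD\Phi''+f(\Phi,s^*)$ by \eqref{curve}. The first component is at most $-a\eps^3$. The second is $\eps^2(M_Km''-\mu_Mq)+O(\eps^3)$. The third is at most $\eps^2(\cU_F\circ m)''+O(\eps^3)$ if $|\eps z|\le r$, and at most $-\kappa+O(\eps^2)$ otherwise. For $\eps$ small, all three are uniformly negative. So $\Phi$ is a barrier for small $c>0$ and for $s<s^*$ close to $s^*$. \qed

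\section{Lower bounds and necessity of the conditions}\label{sec:sub}

In this section we assume \eqref{H0} and $\Lambda_c>0$.

\subsection{Limits in the moving frame}

Let $p_\tau$ be the heat kernel of $\RR^N$. For a unit vector $e$ and a bounded function $\varphi$,
\begin{equation}\label{green}
\int_0^\infty\!\!\int_{\RR^N}e^{-\mu_i\tau}p_\tau(y)\,\varphi(z-e\cdot y+c\tau)\,dy\,d\tau=(G_i*\varphi)(z).
\end{equation}
If $t_n\to\infty$, $|x_n|-ct_n\to z\in\RR$ and $x_n/|x_n|\to e$, then
\begin{equation}\label{flat}
|x_n-y|-c(t_n-\tau)\to z-e\cdot y+c\tau\qquad\text{for all }y,\tau.
\end{equation}
Also $H(\pm\infty)=0$. Dominated convergence in Duhamel's formula therefore gives
\begin{equation}\label{Slim}
\lim_{t\to\infty}\sup_x|S(x,t)-\cS(|x|-ct)|=0,\qquad \lim_{A\to\infty}\ \sup_{t\ge0,\ |x|\ge ct+A}S(x,t)=0.
\end{equation}

\begin{lemma}\label{lem:low}
Let $0<s<s_c$ and let $\Psi,c'$ be given by (B). Let $\xi$ be Lipschitz on $[0,\infty)$ with $\xi'\ge c'$. If $S\le s$ on $\{|x|\ge\xi(t)\}$ and $U^0\ge\Psi(+\infty)$ on $\{|x|\ge\xi(0)\}$, then $U(x,t)\ge\Psi(|x|-\xi(t))$. This holds for any release function.
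\end{lemma}
\begin{proof}
Replace $S$ by $\max(S,s)$ in \eqref{eqU}. Then $U$ is a super-solution, and $\Psi(x\cdot e-\xi(t))$ is a sub-solution for each unit vector $e$. Apply Lemma \ref{lem:comp}(i).
\end{proof}

For $z\in\RR\cup\{+\infty\}$, let $\overline U(z)=(\overline E,\overline M,\overline F)(z)$ and $\underline U(z)=(\underline E,\underline M,\underline F)(z)$ be the componentwise upper and lower limits of $U(x,t)$ as $t\to\infty$ and $|x|-ct\to z$. By \eqref{Slim}, Lemma \ref{lem:low} applies with $\xi(t)=\max(ct+z_1,c't+A)$ and $A$ large. It gives
\begin{equation}\label{lowz}
\underline U\ge\Psi(\cdot-z_1)\qquad\text{whenever }\cS<s\text{ on }[z_1,\infty).
\end{equation}

\begin{lemma}\label{lem:lim}
The functions $\overline F$ and $\underline F$ are Lipschitz on $\RR$, and
\begin{equation}\label{relax}
\overline U\le\big(\cE[\overline F],\cM[\overline F],\cT[\overline F;\cS]\big),\qquad
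\underline U\ge\big(\cE[\underline F],\cM[\underline F],\cT[\underline F;\cS]\big).
\end{equation}
The second inequality also holds for super-solutions. Moreover $\overline F\le F^*$ and $\overline U(+\infty)=\underline U(+\infty)=U^*$.
\end{lemma}
\begin{proof}
The gradient of $F$ is bounded for $t\ge1$, which gives the Lipschitz bound. The first equation of \eqref{syst} gives
\[
K-E(x,t)=O(e^{-at})+aK\int_0^t\exp\Big(-a\tau-\frac bK\int_0^\tau F(x,t-\tau')\,d\tau'\Big)d\tau.
\]
Apply Fatou's lemma to this formula, and then to Duhamel's formulas for $M$ and $F$, using \eqref{green}, \eqref{flat} and \eqref{Slim}. This proves \eqref{relax}. For a super-solution, the three formulas become inequalities in the required direction.

It follows that $\sup\overline F\le\cT[\sup\overline F;0]$, so $\overline F\le F^*$ by \eqref{Tconst}. At $z=+\infty$ we have $\underline F(+\infty)>F^\sharp$ by \eqref{lowz}. The same argument then gives \eqref{relax} for the constants $\overline U(+\infty)$ and $\underline U(+\infty)$, with $0$ in place of $\cS$. By \eqref{Tconst} and Lemma \ref{lem:stat}, both equal $U^*$.
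\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(a)}

\textbf{Step 1: the release rate is too low.} If $\bar\Lambda\le\Lambda_c$, then $\max\cS<\gamma_s\bar\Lambda/\mu_s\le s_c$. By \eqref{Slim}, there is $s\in(0,s_c)$ such that $S\le s$ outside a bounded subset of $\RR^N\times[0,\infty)$. The same is true for any release function with $\sup\Lambda<\Lambda_c$, because
\[
S\le\gamma_s\big(\mu_s^{-1}\sup\Lambda+e^{-\mu_st}p_t*M_s^0\big).
\]
Lemma \ref{lem:low} gives $U\ge\Psi(|x|-c't-A)$ for $A$ large. So \eqref{old} fails for $\underline c\in(c',c)$.

If $\eta$ is not admissible, we are in the monostable case, and one of the next two steps applies.

\textbf{Step 2: $\min(\eta,\lambda_s)\ge\lambda:=\min(\lambda_E,\lambda_F)$.} In this case
\[
\cS(z)\le C_2\,\omega(z)\quad\text{for }z\le0,\qquad\text{where }\omega(z)=(1+|z|)e^{\lambda z}.
\]
We claim that every component of $\underline U(z)/\omega(z)$ tends to $+\infty$ as $z\to-\infty$.

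Let $u=\underline F$, and write $\mathsf E=\cE[u]$, $\mathsf M=\cM[u]$ and $\pi=P(\mathsf M,\cS)$. These three functions are positive. Since $\mathsf E\le E^*<K$, we have $-c\mathsf E'+a\mathsf E\ge\kappa u$. Also $u\ge\rho\nu_EG_F*(\mathsf E\pi)$ by \eqref{relax}. The convolution of $e^{\lambda_Ez}\mathbf 1_{z<0}$ with $G_F$ is at least $\kappa e^{\lambda z}$ for $z\le0$. Hence
\[
\mathsf E(z)\ge\kappa e^{\lambda z}Y(z),\qquad Y(z):=\int_z^\infty e^{-\lambda y}\,\mathsf E(y)\pi(y)\,dy.
\]
By \eqref{harnack}, $\mathsf M\ge\kappa\mathsf E$. Moreover $\pi\ge\frac12\min(1,\mathsf M/\cS)$. In the variable $r=1-z\ge1$, we obtain
\[
\frac{dY}{dr}\ge\kappa\,\frac{\min(r,Y)}r\,Y.
\]
As $Y$ is positive and increasing in $r$, this first gives $dY/dr\ge\kappa Y/r$, so $Y\to\infty$. It then gives $dY/dr\ge2Y/r$ for large $r$, so $Y/r\to\infty$. Thus $\mathsf E/\omega\to\infty$, $\mathsf M/\omega\to\infty$ and $\pi\to1$. By \eqref{harnack} again, $u\ge\kappa\mathsf E$ near $-\infty$. The claim follows from \eqref{relax}.

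Fix $s\in(0,s_c)$ and $\Psi,c'$ as in (B). In the monostable case, $f(\theta V,\theta s)\ge\theta f(V,s)$ for $0<\theta\le1$. So $\theta\Psi$ is a sub-solution at level $\theta s$. Choose $z_0$ so negative that $\omega$ increases on $(-\infty,z_0]$, that $\theta:=2C_2\omega(z_0)/s<1$, and that $\underline U(z_0)\gg\theta\Psi(+\infty)$.

For $t\ge t_0$ with $t_0$ large, we have $S\le\theta s$ on $\{|x|\le ct+z_0\}$ and $U\ge\theta\Psi(+\infty)$ on $\{|x|=ct+z_0\}$. Take $A$ so large that $\Psi(x\cdot e-c't_0-A)=0$ for $|x|\le ct_0+z_0$ and all unit vectors $e$. Lemma \ref{lem:comp}(i) gives
\[
U\ge\theta\Psi(|x|-c't-A)\qquad\text{for }t\ge t_0,\ |x|\le ct+z_0.
\]
So \eqref{old} fails.

\textbf{Step 3: $\eta\ge\lambda_M$ and $\mu_s>\mu_M$.} Let $\lambda=\lambda_M$, so that $\lambda^2+c\lambda=\mu_M<\mu_s$. We have $\Lambda\le Ce^{\lambda(|x|-ct)}$ and $\int p_\tau(y)e^{\lambda|y|}dy\le C(1+\tau)^{N/2}e^{\lambda^2\tau}$. Duhamel's formula gives $S\le Ce^{\lambda(|x|-ct)}$.

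The function
\[
w(x,t)=e^{-c\lambda t}\int_{\mathbb S^{N-1}}e^{\lambda x\cdot e}\,de
\]
solves $\partial_tw-\Delta w+\mu_Mw=0$. By Lemma \ref{lem:lim}, $M\ge M^*/2$ on $\{|x|=ct+A\}$ for $A$ and $t$ large. On this set $w\to0$ as $t\to\infty$, by dominated convergence and because $N\ge2$. For every $j>0$, the maximum principle thus gives $M\ge jw-C_je^{-\mu_Mt}$ for $|x|\le ct+A$ and $t$ large. Since $\mu_M>c\lambda$, we get $e^{c\lambda t}M\to\infty$ locally uniformly. Hence $P(M,S)\to1$ locally uniformly.

Suppose that \eqref{old} holds. As $\cN>1$, we can choose $\eps\in(0,1)$ with $b\rho\nu_E(1-\eps)^2>a(\mu_F+\eps)$. Let $\varphi>0$ be the first Dirichlet eigenfunction of a ball whose first eigenvalue is less than $\eps$. For large $t$, the positive quantities $X=\int E\varphi$ and $Z=\int F\varphi$ satisfy
\[
X'\ge b(1-\eps)Z-aX,\qquad Z'\ge\rho\nu_E(1-\eps)X-(\mu_F+\eps)Z.
\]
They therefore grow exponentially, which is impossible. \qed

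\section{Construction of a super-solution}\label{sec:super}

\subsection{Sterile males behind the carpet}

Fix an admissible $\bar\eta$ and let $\sigma=\min(\bar\eta,\lambda_s)$.

\begin{lemma}\label{lem:tail}
There is $k\in(0,1)$, depending only on $N,c,\mu_s,\bar\eta$, with the following property. If $\eta\le\bar\eta$, $R'\in[R_1,R_2]$ and $\cS(R')>s>0$, then for $t$ large,
\[
S(x,t)\ge ks\,e^{\sigma(|x|-ct-R')}\qquad\text{for }|x|\le ct+R'.
\]
\end{lemma}
\begin{proof}
Suppose that $\sigma=\lambda_s$. By \eqref{Slim}, $S\ge s$ on $\{|x|=ct+R'\}$ for $t\ge t_0$. For each unit vector $e$, the function $s\big(e^{\lambda_s(x\cdot e-ct-R')}-e^{-\mu_s(t-t_0)}\big)$ solves the equation of $S$ without source. By the maximum principle, it lies below $S$ for $t\ge t_0$ and $|x|\le ct+R'$. Since $\mu_s>c\lambda_s$, the claim follows with $k=1/2$.

Suppose that $\sigma=\bar\eta$. We have $\gamma_s\bar\Lambda>\mu_ss$, and $H(z)\ge e^{\sigma(z-R')}$ for $z\le R'$. For $t$ large and $|x|\le ct+R'$, the set $\{|y|\le c(t-1)+R'\}$ contains a unit ball all of whose points are within distance $c+2$ of $x$. The releases made in this ball between the times $t-1$ and $t-\frac12$ give the claim.
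\end{proof}

\subsection{The super-solution}

\begin{proposition}\label{prop:trap}
Let $s>s_c$ and $\delta>0$. There are $\ell,\lambda,\lambda'>0$, with $c\lambda<\min(a,\mu_M,\mu_F)$, such that the following holds. Assume that
\begin{equation}\label{plateau}
\eta\le\bar\eta,\qquad R'\in[R_1,R_2],\qquad R\ge R'+\ell,\qquad \cS>s\ \text{ on }[R',R].
\end{equation}
Then there are $t_0,\kappa_0>0$ such that every solution with data \eqref{H0} for which
\begin{equation}\label{small}
\|U(x,t_1)\|\le\kappa_0e^{-c\lambda t_1}\quad\text{for }|x|\le ct_1+R'+\ell,\quad\text{at some time }t_1\ge t_0,
\end{equation}
satisfies \eqref{decay}, with $C$ depending on the solution only through $t_1$, and
\begin{equation}\label{rare}
P(\cM[\overline F],\cS)\le\delta\quad\text{on }(-\infty,R-\ell].
\end{equation}
The same $t_0,\kappa_0$ serve for every larger release function and every $R$ that satisfy \eqref{plateau} with the same $R'$.
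\end{proposition}
\begin{proof}
\textbf{Step 1: the exponents.} Let $\eta^*=\min(\lambda_E,\lambda_M,\lambda_F)$. In the bistable case, take $\lambda=\lambda'=\eta^*/2$. In the monostable case with $\sigma<\eta^*$, take $\lambda=\lambda'=\sigma$. By \eqref{adm}, the only other case is the \emph{borderline case} $\sigma=\lambda_s=\lambda_M<\min(\lambda_E,\lambda_F)$. There we take
\[
\lambda'=\lambda_M/2,\qquad \lambda_M<\lambda<\min(\lambda_E,\lambda_F,\mu_M/c).
\]
In all cases $c\lambda<\min(a,\mu_M,\mu_F)$, $\lambda<\lambda_F$ and $\lambda'<\lambda_M$.

Let $0<A<\ell$ and $c_1>c$ be constants to be fixed below. Let $\xi$ be a Lipschitz function with $c\le\xi'\le c_1$ and $\xi\ge ct+R'+\ell$. Suppose that, for $t\ge t_0$,
\begin{equation}\label{Sbound}
S\ge s\ \text{ if }ct+R'\le|x|\le\xi(t),\qquad S\ge ks\,e^{\sigma(|x|-ct-R')}\ \text{ if }|x|\le ct+R'.
\end{equation}
Set $\zeta=|x|-\xi(t)$ and $y=\zeta+A$. Then $S\ge s$ where $-\ell\le\zeta\le0$, and $S\ge ks\,e^{\sigma y}$ where $y\le0$.

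\textbf{Step 2: the tail.} For $\nu>0$ let $\psi_\nu=\exp\big(\nu(\sqrt{|x|^2+r_0^2}-\xi(t)+A)\big)$. Then
\[
e^{\nu y}\le\psi_\nu\le e^{\nu r_0}e^{\nu y},\qquad \partial_t\psi_\nu\ge-c_1\nu\psi_\nu,\qquad \Delta\psi_\nu\le(\nu^2+N\nu/r_0)\psi_\nu.
\]
We fix $r_0$ large and $c_1$ close to $c$, so that
\[
(\partial_t+a)\psi_\lambda\ge\kappa\psi_\lambda,\qquad(\partial_t-\Delta+\mu_F)\psi_\lambda\ge\kappa\psi_\lambda,\qquad(\partial_t-\Delta+\mu_M)\psi_{\lambda'}\ge\kappa\psi_{\lambda'}.
\]
Let $\chi=\psi_\lambda$, except in the borderline case, where
\[
\chi=\min\Big\{\psi_{\lambda'},\ \frac{2S}{ks}-e^{\lambda y}\Big\}.
\]
In that case $\mu_s=\mu_M$, so $(\partial_t-\Delta+\mu_M)S\ge0$. Also $(\partial_t-\Delta+\mu_M)e^{\lambda y}\le-(\lambda^2+c\lambda-\mu_M)e^{\lambda y}$, and $\lambda^2+c\lambda>\mu_M$. In all cases, therefore,
\[
\chi\ge e^{\lambda y}\quad\text{and}\quad(\partial_t-\Delta+\mu_M)\chi\ge\kappa e^{\lambda y}\qquad\text{in }\{y<0\}.
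\]
Let $Z=(\alpha_1\psi_\lambda,\alpha_2\chi,\psi_\lambda)$, with $\alpha_1\ge1$ large and then $\alpha_2\ge1$ large. In $\{y<0\}$,
\begin{gather*}
(\partial_t+a)Z_E\ge bZ_F,\qquad(\partial_t-\Delta+\mu_M)Z_M\ge\nu_EZ_E,\qquad(\partial_t-\Delta+\mu_F)Z_F\ge\kappa_1Z_E,\\
e^{\lambda y}\le Z_i\le C_1e^{\lambda'y}\quad(i=E,M,F),\qquad Z_E\le C_1Z_M,\qquad Z_M\,g(S)\le C_1.
\end{gather*}
The last bound follows from $g\le\gamma$ in the bistable case, and from $\chi\le CS$ in the monostable case. The constants $\kappa_1,C_1>0$ do not depend on $A$, on $\ell$ or on the release.

Fix $\eps>0$ with $\eps C_1\le\min(\delta,K,\kappa_1/\nu_E)$. Then $P(\eps Z_M,S)\le\eps C_1\le\delta$, and $\eps Z$ is a super-solution of \eqref{eqU} in $\{y<0\}$.

\textbf{Step 3: gluing.} By Lemma \ref{lem:bar}(i), there is a nondecreasing barrier $\Phi$ at level $s$ with $\|\Phi(-\infty)\|<\eps e^{-\lambda}$ and $\Phi=\widehat U$ on $[0,\infty)$. Fix $A$ such that $\Phi$ is constant on $(-\infty,-A]$. Fix $\ell>A+2$ such that $\eps C_1e^{\lambda'(A+1-\ell)}$ is less than every component of $\Phi(-\infty)$.

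The barrier inequality has a uniform margin. It absorbs the terms $(\xi'-c)\Phi'$ and $\frac{N-1}{|x|}\DD\Phi'$ if $c_1$ is close enough to $c$ and $t_0$ is large. Since $\widehat U$ is a super-solution for every $S$, the function $\Phi(\zeta)$ is a super-solution in $\{\zeta>-\ell\}$. Define
\[
V=\Phi(\zeta)\ \text{ where }y\ge0,\qquad V=\min\{\Phi(-\infty),\eps Z\}\ \text{ where }y\le0.
\]
Then $V=\Phi(\zeta)$ in $\{y>-1\}$, and $V=\eps Z$ in $\{\zeta<1-\ell\}$. In $\{-\ell<\zeta<-A\}$, $V$ is the minimum of two super-solutions. These three open sets cover the whole space, so $V$ is a super-solution for $t\ge t_0$. It satisfies $V_E\le CV_M$.

\textbf{Step 4: conclusion.} By \eqref{Slim} and Lemma \ref{lem:tail}, there is $t_0$ such that \eqref{Sbound} holds for $\xi=ct+R'+\ell$ and $M_s^0=0$. It then holds for all $M_s^0\ge0$ and all larger releases. For this $\xi$, we have $V=\widehat U$ for $|x|\ge\xi(t)$, and all components of $V$ are at least $\kappa_0e^{-c\lambda t}$ for some $\kappa_0>0$. So \eqref{small} gives $U\le V$ at time $t_1$.

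By \eqref{Slim}, there is $t_2\ge t_1$ after which $S\ge s$ on $\{R'\le|x|-ct\le R\}$. We keep $\xi=ct+R'+\ell$ up to time $t_2$. We then take $\xi'=c_1$ until $\xi=ct+R$, and $\xi=ct+R$ afterwards. Condition \eqref{Sbound} holds throughout. Lemma \ref{lem:comp}(i) gives $U\le V$ for $t\ge t_1$, and \eqref{decay} follows.

Finally, $V(x,t)$ has a limit $V^\infty(z)$ as $t\to\infty$ and $|x|-ct\to z$. By Lemma \ref{lem:lim}, $\cM[\overline F]\le\cM[V_F^\infty]\le V_M^\infty$. Since $P(V_M^\infty,\cS)\le\delta$ on $(-\infty,R-\ell]$, this proves \eqref{rare}.
\end{proof}

\section{Conclusion of the proofs}\label{sec:final}

\subsection{Uniqueness of the limit profile}

Assume $\Lambda_c>0$. Consider a sequence of releases \eqref{release}, with parameters $\bar\Lambda_n,R_1^n,R_2^n$ and $\eta_n\le\bar\eta$, and with profiles $\cS_n$. We suppose that it is of one of two types, \emph{wide} or \emph{intense}:
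\begin{itemize}
\item[(W)] $\bar\Lambda_n\to\Lambda_\infty\in(\Lambda_c,\infty)$ and $R_2^n-R_1^n\to\infty$;
\item[(I)] $\bar\Lambda_n\to\infty$ and $\inf_n(R_2^n-R_1^n)>0$.
\end{itemize}
On $[R_2^n,\infty)$, the function $\cS_n$ is a multiple of $e^{-(\lambda_s+c)z}$.

In case (W), fix $s\in(s_c,\gamma_s\Lambda_\infty/\mu_s)$. Let $\cS_\infty=\gamma_s\Lambda_\infty G_s*\mathbf 1_{(-\infty,z_0]}$, with $z_0>0$ so large that $\cS_\infty(0)>s$, and let $R^n=R_2^n-z_0$.

In case (I), fix any $s>s_c$. Since $\cS_n(R_2^n)\to\infty$, for large $n$ there is $R^n>R_2^n$ with $\cS_n(R^n)=2s$, and $R^n-R_2^n\to\infty$. Let $\cS_\infty=2s\,e^{-(\lambda_s+c)z}$.

In both cases, $\Sigma_n:=\cS_n(R^n+\cdot)$ converges to $\cS_\infty$ in $C^1_{\rm loc}(\RR)$, and $\cS_\infty'<0$. On a fixed right half-line, $\Sigma_n$ is a bounded multiple of $e^{-(\lambda_s+c)z}$. Hence $\Sigma_n$ decreases on $[-\ell_n,\infty)$ for some $\ell_n\to\infty$. Also $|\Sigma_n'|\le(\lambda_s+c)\Sigma_n$ on $\RR$, because $G_s$ has this property.

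Fix $\delta>0$ with $2\delta\cN<1$ and $2\delta C_J/\mu_F\le1/4$, and let $\ell$ be given by Proposition \ref{prop:trap}. Fix $s_0\in(0,s_c)$ and take $\Psi$ from (B) at level $s_0$. Fix $z_1$ such that $\Sigma_n<s_0$ on $[z_1,\infty)$ for large $n$.

\begin{lemma}\label{lem:slide}
For $n$ large, the following holds. If $u$ and $v$ are Lipschitz and
\begin{gather*}
\Psi_F(\cdot-z_1)\le v\le u\le F^*,\qquad u\le\cT[u;\Sigma_n],\qquad v\ge\cT[v;\Sigma_n],\\
P(\cM[u],\Sigma_n)\le2\delta\ \text{ on }(-\infty,-\ell],
\end{gather*}
then $u=v$.
\end{lemma}
\begin{proof}
Let $(u_n,v_n)$ be such pairs along any subsequence. We show that $u_n=v_n$ for large $n$. All constants below are independent of $n$.

\textbf{Step 1: limits at infinity.} Let $m_+$ be the lower limit of $v_n(z)$ as $n\to\infty$ and $z\to+\infty$. Then $m_+>F^\sharp$, and Fatou's lemma gives $m_+\ge\cT[m_+;0]$. So $m_+=F^*$.

Let $m_-$ be the upper limit of $u_n(z)$ as $n\to\infty$ and $z\to-\infty$. Fatou's lemma gives $m_-\le2\delta\rho\nu_E\cE[m_-]/\mu_F\le2\delta\cN m_-$. So $m_-=0$, and $\cE[u_n](z)\to0$ in the same limit.

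We now drop the index $n$ from $u,v,\Sigma$. For $h\ge0$, write $v^h=v(\cdot+h)$, $\Sigma^h=\Sigma(\cdot+h)$ and
\[
\Omega(h)=\sup_\RR\,(u-v^h)_+.
\]
The function $\Omega$ is continuous. Since $v^h\ge\cT[v^h;\Sigma^h]$,
\begin{equation}\label{split}
u-v^h\le\underbrace{\cT[u;\Sigma]-\cT[\min(u,v^h);\Sigma]}_{I_h}+\underbrace{\cT[v^h;\Sigma]-\cT[v^h;\Sigma^h]}_{D_h}.
\end{equation}

\textbf{Step 2: the term $I_h$.} Let $\min(u,v^h)\le w\le u$. By \eqref{J} and the choice of $\delta$, we have $J[w;\Sigma]\le C_3:=C_J/\mu_F$ on $\RR$, and $J[w;\Sigma]\le1/2$ on $(-\infty,-A]$ for $A$ large. By Step 1, $(w,\Sigma)\to(F^*,0)$ as $n,z\to+\infty$, uniformly in $h\ge0$ and in $w$. So \eqref{Jlim} applies on the right. Hence there are $\theta\in(0,1)$ and $A>0$ such that, for large $n$ and all $h\ge0$,
\[
I_h\le C_3\Omega(h)\ \text{ on }\RR,\qquad I_h\le\theta\,\Omega(h)\ \text{ on }\{|z|\ge A\}.
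\]
Since $\Sigma\ge s$ on $[-1,0]$, we have $u\le\cT[F^*;\Sigma]\le F^*-\kappa$ on $[-A,A]$. By Step 1, there is $h_0>0$ such that $v^{h_0}\ge u$ on $[-A,A]$ for large $n$.

\textbf{Step 3: the term $D_h$.} Let $0<h\le h_0$. We have $D_h=\rho\nu_EG_F*\varphi_h$, where
\[
\varphi_h=\cE[v^h]\,\big(P(\cM[v^h],\Sigma)-P(\cM[v^h],\Sigma^h)\big).
\]
On $[-\ell_n,\infty)$ we have $\Sigma^h\le\Sigma$, so $\varphi_h\le0$. On $[0,1]$ we have $\varphi_h\le-\kappa h$. Indeed, $\Sigma'\le-\kappa$ on $[0,1+h_0]$, and $\cE[v^h]$ and $\cM[v^h]$ are bounded below on $[0,1]$ because $v^h\ge\Psi_F(\cdot-z_1)$. On $(-\infty,-\ell_n]$, \eqref{Pprop} and Step 1 give
\[
\varphi_h\le\cE[v^h]\,|\ln\Sigma-\ln\Sigma^h|\le(\lambda_s+c)\,h\,\cE[v^h]=o(1)\,h.
\]
Hence there are $\eps_n\to0^+$ and $\kappa_3>0$ such that, for large $n$,
\[
D_h\le\eps_nh\ \text{ on }\RR,\qquad D_h\le-\kappa_3h\ \text{ on }[-A,A].
\]

\textbf{Step 4: sliding.} By \eqref{split},
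\[
\Omega(h)\le\max\{\theta\,\Omega(h)+\eps_nh,\ C_3\Omega(h)-\kappa_3h\}.
\]
So, for each $h\in(0,h_0]$,
\[
\text{either}\quad\frac{\Omega(h)}h\le\frac{\eps_n}{1-\theta}\qquad\text{or}\quad\frac{\Omega(h)}h\ge\frac{\kappa_3}{C_3}.
\]
For large $n$, the first bound is smaller than the second. The first alternative holds at $h=h_0$, because $u-v^{h_0}\le0$ on $[-A,A]$. By continuity, it holds on all of $(0,h_0]$. Letting $h\to0$ gives $\Omega(0)=0$, that is, $u=v$.
\end{proof}

\begin{lemma}\label{lem:conv}
For $n$ large, all solutions with the $n$-th release and data \eqref{H0} that satisfy \eqref{decay}, and \eqref{rare} with $R=R^n$, satisfy \eqref{conv} with one and the same forced wave $W$.
\end{lemma}
\begin{proof}
Take two such solutions, possibly equal. Let $u=\max(\overline F_1,\overline F_2)$ and $v=\min(\underline F_1,\underline F_2)$. The maps $\cE$, $\cM$ and $P(\cdot,S)$ are nondecreasing and subadditive, so $P(\cM[u],\cS_n)\le2\delta$ on $(-\infty,R^n-\ell]$. By Lemma \ref{lem:lim} and \eqref{lowz}, Lemma \ref{lem:slide} applies to $u(R^n+\cdot)$ and $v(R^n+\cdot)$. So $u=v=\cT[u;\cS_n]$.

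By \eqref{relax}, both solutions satisfy $\overline U=\underline U=W:=(\cE[u],\cM[u],u)$. As $W$ is continuous, $U(x,t)-W(|x|-ct)\to0$ uniformly on sets where $|x|-ct$ is bounded. Where $|x|-ct\to-\infty$, both terms tend to $0$ by \eqref{decay}. Where $t\to\infty$ and $|x|-ct\to+\infty$, both tend to $U^*$ by Lemma \ref{lem:lim}. Thus $W$ is a forced wave and \eqref{conv} holds.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(b)}

If either assertion were false, the conclusion would fail along a sequence of releases of type (W) or (I). So it is enough to prove it for large $n$ along such a sequence.

For large $n$, \eqref{plateau} holds with $R=R^n$, and with $R'=R^n-\ell$ in case (W) or $R'=R_2^n$ in case (I). Let $t_0,\kappa_0$ be given by Proposition \ref{prop:trap}. For $u_0$ small, $u_0e^{(b+\nu_E)t}(1,1,1)$ is a super-solution on $[0,t_0]$. By \eqref{H1} and Lemma \ref{lem:comp}(ii),
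\begin{equation}\label{prep}
\|U(x,t_0)\|\le u_0e^{(b+\nu_E)t_0}+C'e^{C't_0+|x|-R_0}\qquad(|x|<R_0).
\end{equation}
So \eqref{small} holds with $t_1=t_0$ if $u_0$ is small and $R_0$ is large. Proposition \ref{prop:trap} and Lemma \ref{lem:conv} conclude the proof. \qed

\subsection{Proof of Theorem \ref{thm:any}}

We argue along sequences again, with $\bar\eta=\eta$. In case (a), $\bar\Lambda_n\to\infty$ and the other parameters are fixed. The sequence is of type (I), and we take $R'=R_2$.

In case (b), $R_1^n\to-\infty$ and $R_2^n\to+\infty$. The sequence is of type (W), and we take $R'=0$. On $[0,R^n]$,
\[
\cS_n\ge\gamma_s\bar\Lambda\,(G_s*\mathbf 1_{[R_1^n,z_0]})(0),
\]
and the right-hand side tends to $\cS_\infty(0)>s$.

In both cases, \eqref{plateau} holds with $R=R^n$ for all $n\ge n_0$. For large $n$, the $n$-th release is larger than the $n_0$-th. So Proposition \ref{prop:trap} gives $t_0,\kappa_0$ independent of $n$. It remains to check \eqref{small}.

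By Duhamel's formula, there are $s_1>s^*$ and $\tau>0$ such that $S\ge s_1$ on any given compact subset of $\RR^N\times[\tau,\infty)$ for large $n$, whatever $M_s^0\ge0$. Let $Y$ solve $Y'=f(Y,s_1)$ with $Y(\tau)=\widehat U$. It decreases to the only equilibrium, which is $0$. The eigenvalues of $D_Uf(0,s_1)$ are $-a$, $-\mu_M$ and $-\mu_F$, and all are less than $-c\lambda$. So we can fix $t_1>\max(t_0,\tau)$ with $\|Y(t_1)\|\le\frac12\kappa_0e^{-c\lambda t_1}$.

Apply Lemma \ref{lem:comp}(ii) at the constant level $s_1$ in $\{|x|<r\}\times(\tau,t_1]$, with $r$ large and then $n$ large. This gives \eqref{small} for all data satisfying \eqref{H0}. Proposition \ref{prop:trap} and Lemma \ref{lem:conv} then give \eqref{decay} and \eqref{conv}.

Finally, if $\Lambda\le\Lambda^*$ and $M_s^0=0$, then $S\le s^*$. So $U$ is a super-solution at level $s^*$. If $U^0\equiv U^*$, it stays above the equilibrium $U^\sharp$. \qed

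\subsection{Proof of Corollary \ref{cor}}

The solution is a sub-solution of \eqref{eqU} with the constant $K$. Fix $s\in(s_c,\gamma_s\bar\Lambda/\mu_s)$. The function $d$ is $1$-Lipschitz. By Duhamel's formula, there are $z_0\ge c+1$ and $t_0\ge1$, independent of $d$, $R_1$ and $R_2$, such that $S\ge s$ for $t\ge t_0$ and $R_1+z_0\le d(x)-ct\le R_2-z_0$.

Let $R'=R_1+z_0$ and assume $R_2-R_1\ge2z_0$. In the monostable case, if $d(x)-ct\le R'$, then
\[
\Lambda(x',t-\tau)\ge\bar\Lambda e^{-\eta}e^{\eta(d(x)-ct-R')}\qquad\text{for }|x'-x|\le1,\ 0\le\tau\le1.
\]
So the second bound in \eqref{Sbound} holds with $d(x)$ in place of $|x|$, with $\sigma=\eta$, and with a constant $k$ independent of $d$, $R_1$ and $R_2$. That bound is not used in the bistable case.

We repeat Steps 1 to 3 of the proof of Proposition \ref{prop:trap} with $d(x)$ in place of $|x|$ and $\xi=ct+R'+\ell$. This is possible when $R_2-R_1\ge\ell+2z_0$, and the borderline case does not occur. The functions $d$ and $\sqrt{d^2+r_0^2}$ are infima of translates of $|x|$ and $\sqrt{|x|^2+r_0^2}$. Hence $|\nabla d|=1$ almost everywhere in $\{d>0\}$ and, in the sense of distributions,
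\[
\Delta d\le\frac{N-1}d\ \text{ in }\{d>0\},\qquad \Delta\sqrt{d^2+r_0^2}\le\frac N{r_0}\ \text{ in }\RR^N.
\]
Since $\Phi'\ge0$, all the differential inequalities remain true after increasing $t_0$.

We apply \eqref{prep} on the balls of radius $R_0-\xi(t_0)$ centered at the points of $\{d\le\xi(t_0)\}$. This gives $U\le V$ at time $t_0$ for $u_0$ small and $R_0$ large. By Lemma \ref{lem:comp}(i), $U\le V$ for $t\ge t_0$, which gives the estimate. \qed

\appendix
\section{Appendix: steady states}

We prove Lemma \ref{lem:stat}. With $M=M_Km$,
\[
\ln\cR(m,s)=\ln\cN+\ln(1-m)+\ln\frac M{M+s}+\ln\Gamma(M+s).
\]
Each term is concave in $m$, and $\ln(1-m)$ has a negative second derivative. So $\cR(\cdot,s)$ is strictly log-concave. It vanishes at $m=1$. It also vanishes at $m=0$, unless $s=0$ in the monostable case.

Our standing assumptions mean that $\sup_m\cR(m,0)>1$. On $(0,\infty)$, the function $s\mapsto\max_m\cR(m,s)$ is continuous and strictly decreasing. It tends to $\sup_m\cR(m,0)$ as $s\to0$ and to $0$ as $s\to\infty$. This defines $s^*$ and $m^\sharp$. For $0\le s<s^*$ we have $\cR(m^\sharp,s)>1$. The remaining statements follow from strict log-concavity, which also shows that the zero $m^*$ is simple.

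In the monostable case, $\cR(m,s)\ge1$ is equivalent to $s\le M_Km(\cN-1-\cN m)$. Maximizing over $m$ gives $s^*=M_K(\cN-1)^2/(4\cN)$.

\end{document}
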